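\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Gal}{\mathrm{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title{On spreads of finite Hermitian polar spaces\\ with a transitive automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that no finite Hermitian polar space of rank at least two has a spread with a transitive automorphism group. This removes, for Hermitian spreads, the insolubility hypothesis from the classification of Bamberg and Penttila. In particular, the dual of the generalized quadrangle $H(4,q^2)$ has no transitive ovoid for any $q$.
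\end{abstract}

\section{Introduction}

The question of which finite classical polar spaces have ovoids or spreads goes back to Thas \cite{Thas81}, and several cases of it are still open. One way to look for examples is to prescribe a group of automorphisms, and this has led to a series of classification theorems. Kleidman \cite{Kleidman} determined the $2$-transitive ovoids. Bamberg and Penttila \cite{BPclass} determined the ovoids, spreads and $m$-systems that admit an insoluble transitive group. Their theorem leaves the soluble groups open, and these can give rise to many examples. For instance, Kantor and Williams \cite{KW} constructed large families of symplectic spreads of even order with a cyclic transitive group.

In this paper, we settle the transitive case for spreads of Hermitian polar spaces. A \emph{spread} of a polar space is a partition of its points into maximal totally isotropic subspaces. It is \emph{transitive} if its stabilizer permutes its elements transitively. Thas \cite{Thas92} showed that $H(2n-1,q^2)$ has no spread for $n\ge 2$. For $H(2n,q^2)$ with $n\ge 2$ the existence problem is open, except that a computer search of Brouwer excludes $H(4,4)$, cf.\ \cite[Chapter 7]{HT}. We prove that $H(2n,q^2)$ has no transitive spread for any $n\ge 2$ and any $q$. The new part is the soluble case. The corresponding problem for ovoids of Hermitian polar spaces was solved by Feng and Li \cite{FengLi}, and Gow \cite{Gow} excluded certain soluble transitive groups on symplectic spreads.

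The proof has three steps. We first use primitive prime divisors, in the manner of \cite{BPover,BPclass}, to place a transitive group in the normalizer of a Singer subgroup. A study of short orbits and eigenspaces then shows that $2n+1=q+1$ is a Fermat prime. In this last case the divisibility conditions on the orbits are satisfied, so a different argument is needed. We consider the Gram determinant, on one element of the spread, of the Hermitian forms preserved by the Singer subgroup. Character sums determine how its zeros are distributed. This forces its coefficients to span a space of dimension two, which turns out to be impossible.

The rest of the paper is arranged as follows. Section \ref{sec:prelim} fixes the notation and recalls the group theory that we need, and Section \ref{sec:main} states the main theorem. Section \ref{sec:fermat} treats the Fermat prime case. Section \ref{sec:I} contains the reduction to the Singer normalizer, and Section \ref{sec:II} finishes the proof. Section \ref{sec:concl} lists some open problems.

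\section{Preliminaries}\label{sec:prelim}

\subsection{Hermitian polar spaces}

Throughout the paper, $q=p^f$ with $p$ prime, and
\[
d=2n+1,\qquad N=q^d .
\]
We write $\mu_k$ for the group of $k$-th roots of unity in an algebraic closure of $\F_q$. Let $V$ be a $d$-dimensional vector space over $\F_{q^2}$ with a nondegenerate Hermitian form $h$, linear in the first variable. Unless stated otherwise, subspaces of $V$ and their dimensions are taken over $\F_{q^2}$. Let $\cP$ be the set of isotropic $1$-subspaces, that is, the point set of $H(2n,q^2)$. The maximal totally isotropic subspaces, or \emph{generators}, have dimension $n$. Since $|\cP|=(N+1)(q^{2n}-1)/(q^2-1)$, a spread has $N+1$ elements.

Let $\Gamma(V)$ be the group of semisimilarities of $h$, and let $Z\cong\F_{q^2}^*$ be its subgroup of scalars. For $n\ge 2$, the automorphism group of $H(2n,q^2)$ is $\Gamma(V)/Z=\mathrm{P\Gamma U}_d(q)$. The subgroup $\SU(V)$ is normal in $\Gamma(V)$ and has index $2f(q^2-1)$. We refer to \cite{Taylor} for the basic properties of unitary groups.

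Fix a nontrivial additive character $\psi$ of $\F_q$. The following evaluation is well known.

\begin{lemma}\label{lem:gauss}
Let $g$ be a Hermitian form on an $n$-dimensional $\F_{q^2}$-space $U$, with radical of dimension $\kappa$. Then $\sum_{x\in U}\psi(g(x,x))=(-q)^{n+\kappa}$.
\end{lemma}
\begin{proof}
Diagonalize $g$. The sum $\sum_{x\in\F_{q^2}}\psi(ax^{q+1})$ equals $-q$ for $a\in\F_q^*$ and $q^2$ for $a=0$.
\end{proof}

\subsection{The normalizer of a Singer subgroup}\label{sub:singer}

Let $\sigma$ be the automorphism $x\mapsto x^{q^2}$ of $\F_{N^2}$. It has order $d$, and $\Tr=\sum_{j\in\Z_d}\sigma^j$ is the trace from $\F_{N^2}$ to $\F_{q^2}$. As $d$ is odd, the restriction of $\sigma$ to $\F_N$ generates $\Gal(\F_N/\F_q)$. Hence the restriction of $\Tr$ to $\F_N$ is the trace to $\F_q$. The \emph{field model} of $(V,h)$ is
\[
V=\F_{N^2},\qquad h(x,y)=\Tr(xy^N).
\]
We identify each element of $\F_{N^2}^*$ with the corresponding multiplication map, and set
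\[
A=\{a\in\F_{N^2}^*:\ a^{N+1}\in\F_q\},\qquad
\Gamma_1=\{x\mapsto ax^{p^i}:\ a\in A,\ 0\le i<2df\}\le\Gamma(V).
\]
Then $A=Z\mu_{N+1}$ and $Z\cap\mu_{N+1}=\mu_{q+1}$. Thus $A/Z$ is cyclic of order $(N+1)/(q+1)$.

Let $L=\{y\in\F_N:\Tr(y)=0\}$, and let $\Pi$ be the set of $1$-dimensional $\F_q$-subspaces of $L$. Since $h(x,x)=\Tr(x^{N+1})$, there is a map
\[
\nu:\cP\to\Pi,\qquad \F_{q^2}\,x\mapsto \F_q\,x^{N+1}.
\]
The next lemma follows at once from the definitions and the surjectivity of the norm.

\begin{lemma}\label{lem:nu}
The map $\nu$ is surjective, and each of its fibers is a regular orbit of $A/Z$. If $g\in\Gamma_1$ is the map $x\mapsto ax^{p^i}$, then $\nu(gP)=\nu(P)^{p^i}$ for all $P\in\cP$.
\end{lemma}

\subsection{Primitive prime divisors}

Let $\Phi^*_e(p)$ be the largest divisor of $p^e-1$ that is coprime to $p^i-1$ for all $1\le i<e$. Each of its prime divisors is congruent to $1$ modulo $e$. By Zsigmondy's theorem \cite{Zsig}, $\Phi_e^*(p)>1$ whenever $e>6$.

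For a finite group $M$, let $M^{(\infty)}$ be the last term of its derived series. We need the following result of Bamberg and Penttila, which rests on \cite{GPPS} and hence on the classification of finite simple groups. We quote it with the list of exceptions as completed by Feng, Li and Tao.

\begin{thm}[{\cite[Theorems 3.1 and 4.1]{BPover}, \cite[Remark 5.2 and Table 6.1]{FLT}}]\label{thm:BP}
Let $k\ge 3$ be odd and let $q_0=p^a$, with $(k,q_0)\ne(3,2)$. Let $M\le\GU_k(q_0)$ have order divisible by $\Phi^*_{2ak}(p)$. Suppose that $M$ lies in no extension field subgroup $\GL_{k/c}(q_0^{2c}).c$ of $\GL_k(q_0^2)$ with $c>1$. Then either $\SU_k(q_0)\le M$, or $M^{(\infty)}$ is absolutely irreducible and appears in Table \ref{tab:spor}.
\end{thm}

\begin{table}[!h]
\centering
\caption{The exceptional groups in Theorem \ref{thm:BP}}\label{tab:spor}
\begin{tabular}{ccl}
\toprule
$k$ & $q_0$ & $M^{(\infty)}$\\
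\midrule
$3$ & $3$ & $\PSL_2(7)$\\
$3$ & $5$ & $\PSL_2(7)$, $3^{\cdot}A_7$\\
$5$ & $2$ & $\PSL_2(11)$\\
$9$ & $2$ & $\PSL_2(19)$, $3^{\cdot}J_3$\\
\bottomrule
\end{tabular}
\end{table}

\section{The main results}\label{sec:main}

We begin with an example in rank one, where the generators are the points. It shows that the soluble group $\Gamma_1$ can be transitive on a spread.

\begin{example}\label{ex:rank1}
Let $n=1$ and $q\in\{2,8\}$. The set $\Pi$ has $q+1$ elements, and $\Gal(\F_{q^3}/\F_2)$ is a cyclic $3$-group of order $q+1$. Its subgroup of order $3$ has no eigenvector in $L$, because $3\nmid q-1$ and $1\notin L$. So this Galois group is regular on $\Pi$. By Lemma \ref{lem:nu}, $\Gamma_1$ is transitive on the unique spread of $H(2,q^2)$.
\end{example}

Our main result says that in higher rank there is no transitive spread, whatever the group.

\begin{thm}\label{thm:main}
Let $q$ be a prime power and let $n\ge 2$. No subgroup of $\mathrm{P\Gamma U}_{2n+1}(q)$ acts transitively on a spread of $H(2n,q^2)$.
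\end{thm}

Since $H(2n-1,q^2)$ has no spread for $n\ge2$ by \cite{Thas92}, we obtain the following.

\begin{corollary}
A finite Hermitian polar space of rank at least two has no transitive spread. In particular, the dual of the generalized quadrangle $H(4,q^2)$ has no transitive ovoid.
\end{corollary}

\begin{remark}
For insoluble groups, Theorem \ref{thm:main} falls under the classification in \cite{BPclass}. The proof below treats all groups together, and it involves no computer calculation.
\end{remark}

\section{Gram determinants in the Fermat prime case}\label{sec:fermat}

In this section we use the field model, and we assume that
\begin{equation}\label{eq:fermat}
d=q+1 \text{ is a prime and } d\ge5.
\end{equation}
Thus $q=2^f\ge4$, and $n=q/2$ is even. Set $G_0=A\langle\sigma\rangle$, so that $|G_0/Z|=N+1$. Our aim is the following result.

\begin{thm}\label{thm:fermat}
Under the assumption \eqref{eq:fermat}, no orbit of $G_0$ on generators is a spread of $H(2n,q^2)$.
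\end{thm}

Suppose to the contrary that the orbit of a generator $U$ is a spread. Then $G_0/Z$ is regular on it. So each point of $\cP$ has a unique expression as $a\sigma^j(P)$ with $aZ\in A/Z$, $j\in\Z_d$ and $P$ a point of $U$. By Lemma \ref{lem:nu}, the map $(j,P)\mapsto\nu(\sigma^jP)$ is a bijection onto $\Pi$. The norm $x\mapsto x^{N+1}$ maps the nonzero vectors of a point $P$ onto the nonzero vectors of $\nu(P)$, and its fibers there are the $\mu_{q+1}$-orbits. This gives two facts.
\begin{enumerate}
\item[(N1)] For nonzero $x,x'\in U$, we have $x^{N+1}=x'^{\,N+1}$ if and only if $x'\in\mu_{q+1}x$.
\item[(N2)] Each nonzero $y\in L$ equals $\sigma^j(x^{N+1})$ for exactly $q+1$ pairs $(j,x)\in\Z_d\times U$.
\end{enumerate}

For $c\in\F_N$, let $h_c$ be the Hermitian form $h_c(x,y)=\Tr(cxy^N)$ on $U$. Fix a basis $u_1,\dots,u_n$ of $U$, and define
\[
\Delta(c)=\det\big(h_c(u_a,u_b)\big)_{1\le a,b\le n}\in\F_q .
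\]
As $U$ is totally isotropic, $h_c=0$ for $c\in\F_q$.

\subsection{The zeros of $\Delta$}

\begin{lemma}\label{lem:zeros}
For each $c\in\F_N\setminus\F_q$, there is exactly one $j\in\Z_d$ with $\Delta(\sigma^jc)=0$.
\end{lemma}
\begin{proof}
Let $\kappa(c)$ be the dimension of the radical of $h_c$, and put $s(c)=(-q)^{\kappa(c)}$. By Lemma \ref{lem:gauss},
\[
S(c):=\sum_{x\in U}\psi\big(\Tr(cx^{N+1})\big)=(-q)^ns(c).
\]
The orthogonality of characters and (N1) give
\[
\sum_{c\in\F_N}S(c)=N,\qquad \sum_{c\in\F_N}S(c)^2=N\big(1+(q+1)(q^{2n}-1)\big).
\]
We have $S(c)=q^{2n}$ for $c\in\F_q$. Removing these terms and using $N=q^{2n+1}$, we obtain
\[
\sum_{c\in\F_N\setminus\F_q}s(c)=0,\qquad \sum_{c\in\F_N\setminus\F_q}s(c)^2=q(N-q).
\]
It follows that
\[
\sum_{c\in\F_N\setminus\F_q}\big(s(c)-1\big)\big(s(c)+q\big)=0.
\]
A term of this sum is zero if $\kappa(c)\le1$ and positive if $\kappa(c)\ge2$. Hence $s(c)\in\{1,-q\}$ for all $c\in\F_N\setminus\F_q$.

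Now fix $c\in\F_N\setminus\F_q$. The linear form $y\mapsto\Tr(cy)$ is nonzero on $L$. By (N2),
\[
\sum_{j\in\Z_d}S(\sigma^jc)=\sum_{j\in\Z_d}\sum_{x\in U}\psi\big(\Tr(c\,\sigma^{-j}(x^{N+1}))\big)
=d+(q+1)\sum_{y\in L\setminus\{0\}}\psi(\Tr(cy))=0 .
\]
So the $q+1$ numbers $s(\sigma^jc)$ lie in $\{1,-q\}$ and have sum zero. Exactly one of them is therefore $-q$.
\end{proof}

\subsection{The coefficients of $\Delta$}

For an $n$-subset $I$ of $\Z_d$, set
\[
w_I=\Big(\det\big(\sigma^iu_a\big)_{1\le a\le n,\ i\in I}\Big)^{N+1}\in\F_N,\qquad
e(I)=\sum_{i\in I}q^{(2i\bmod d)},
\]
where $2i\bmod d$ is taken in $\{0,\dots,d-1\}$. Then $\sigma(w_I)=w_{I+1}$, and $\prod_{i\in I}\sigma^i(c)=c^{e(I)}$ for $c\in\F_N$. Since
\[
h_c(u_a,u_b)=\sum_{i\in\Z_d}\sigma^i(u_a)\,\sigma^i(c)\,\sigma^i(u_b)^N,
\]
the Cauchy--Binet formula gives $\Delta(c)=\sum_Iw_I\prod_{i\in I}\sigma^i(c)$. Replacing $c$ by $\sigma^{-j}c$ and shifting $I$, we get
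\begin{equation}\label{eq:Delta}
\Delta(\sigma^{-j}c)=\sum_I\sigma^j(w_I)\,c^{e(I)}\qquad(c\in\F_N,\ j\in\Z_d).
\end{equation}
Let $W$ be the $\F_q$-subspace of $\F_N$ spanned by all the $w_I$. It is $\sigma$-invariant, and it is nonzero by Lemma \ref{lem:zeros}.

\begin{lemma}\label{lem:trace}
For all $x_0,\dots,x_{f-1}\in W$, we have $\Tr\big(x_0\,x_1^2\,x_2^4\cdots x_{f-1}^{2^{f-1}}\big)=0$.
\end{lemma}
\begin{proof}
Let $c\in\F_N$. By Lemma \ref{lem:zeros}, the number of $j$ with $\Delta(\sigma^{-j}c)\ne0$ is $0$ or $q$. Hence $\sum_j\Delta(\sigma^{-j}c)^{q-1}=0$ in $\F_q$. We write $q-1=1+2+\dots+2^{f-1}$ and expand with \eqref{eq:Delta}. This yields
\begin{equation}\label{eq:expand}
\sum_{I_0,\dots,I_{f-1}}\Tr\Big(\prod_{k=0}^{f-1}w_{I_k}^{2^k}\Big)\,
c^{\,e(I_0)+2e(I_1)+\dots+2^{f-1}e(I_{f-1})}=0\qquad\text{for all }c\in\F_N .
\end{equation}
The nonzero binary digits of $2^ke(I_k)$ lie in positions that are less than $df$ and congruent to $k$ modulo $f$, and they determine $I_k$. So the exponents in \eqref{eq:expand} are pairwise distinct and less than $N$. A polynomial of degree less than $N$ that vanishes on $\F_N$ is zero, so every coefficient in \eqref{eq:expand} vanishes. This proves the claim when each $x_k$ is one of the $w_I$. The general case follows because the expression is additive and $\F_q$-semilinear in each $x_k$.
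\end{proof}

\begin{lemma}\label{lem:dim2}
We have $\dim_{\F_q}W\le2$.
\end{lemma}
\begin{proof}
Suppose that $x,y,z\in W$ are linearly independent over $\F_q$. Consider the linear forms
\[
\lambda_j=\sigma^j(x)X_1+\sigma^j(y)X_2+\sigma^j(z)X_3,\qquad j\in\Z_d .
\]
Expanding $\lambda_j^{q-1}=\prod_{k=0}^{f-1}\lambda_j^{2^k}$ and applying Lemma \ref{lem:trace}, we obtain the polynomial identity
\begin{equation}\label{eq:powers}
\sum_{j\in\Z_d}\lambda_j^{q-1}=0 .
\end{equation}
The equations $\lambda_j=0$ define $q+1$ lines in the projective plane over the algebraic closure of $\F_q$. They are distinct, because $d$ is prime and so $y/x$ has $d$ distinct conjugates over $\F_q$. They are not all concurrent, because the Moore determinant of $x,y,z$ is nonzero, cf.\ \cite[Lemma 3.51]{LN}.

Let $O$ be the point $\lambda_0=\lambda_1=0$. Choose a line $m$ through $O$ that is different from our $q+1$ lines and contains no intersection point of two of them other than $O$. The $q+1$ lines meet $m$ in at most $q$ distinct points. We may choose coordinates $X,Y$ on $m$ so that each $\lambda_j$ restricts to a nonzero multiple of some $X+\beta Y$. Then \eqref{eq:powers} restricts to a linear relation among the polynomials
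\[
(X+\beta Y)^{q-1}=\sum_{i=0}^{q-1}\beta^iX^{q-1-i}Y^i
\]
for at most $q$ distinct values of $\beta$. Some line $\lambda_j=0$ misses $O$, and its value of $\beta$ is shared with no other line. So the relation is nontrivial. This contradicts the nonvanishing of the Vandermonde determinant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fermat}}

Since $\Tr(1)=d$ is nonzero in $\F_q$, Lemma \ref{lem:trace} shows that $1\notin W$. Thus $\sigma$ fixes no nonzero vector of $W$. Its eigenvalues on $W$ therefore lie in $\mu_{q+1}\setminus\{1\}$, which is disjoint from $\F_q$. By Lemma \ref{lem:dim2}, $W$ has dimension $2$, and the eigenvalues are $\zeta$ and $\zeta^q=\zeta^{-1}$ for some $\zeta$ of order $d$. Hence $\sigma+\sigma^{-1}$ acts on $W$ as the scalar $\zeta+\zeta^{-1}$. By \eqref{eq:Delta},
\begin{equation}\label{eq:rec}
\Delta(\sigma c)+\Delta(\sigma^{-1}c)=(\zeta+\zeta^{-1})\Delta(c)\qquad\text{for all }c\in\F_N .
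\end{equation}

By Hilbert's Theorem 90, there is $\theta\in\F_{N^2}^*$ with $\sigma(\theta)=\zeta\theta$. Then $\sigma(\theta^N)=\zeta^{-1}\theta^N$. Put $c=\theta+\theta^N\in\F_N$. This is a sum of eigenvectors of $\sigma$ for two distinct eigenvalues other than $1$, so $c\notin\F_q$. We have $\sigma^jc=\zeta^j\theta+\zeta^{-j}\theta^N$. As $\Tr$ is $\F_{q^2}$-linear, the Gram matrix of $h_{\sigma^jc}$ is $\zeta^jB+\zeta^{-j}B'$ for two $n\times n$ matrices $B,B'$ that do not depend on $j$. Therefore
\[
\Delta(\sigma^jc)=\sum_{t\in R}\delta_t\,\zeta^{jt},\qquad R=\{-n,-n+2,\dots,n-2,n\},
\]
with coefficients $\delta_t\in\F_{q^2}$ that do not depend on $j$. Applying \eqref{eq:rec} to each $\sigma^jc$, we find that
\[
\sum_{t\in R}\delta_t\big(\zeta^t+\zeta^{-t}-\zeta-\zeta^{-1}\big)\zeta^{jt}=0\qquad\text{for all }j\in\Z_d .
\]
The integers in $[-n,n]$ are distinct modulo $d=2n+1$. So the characters $j\mapsto\zeta^{jt}$ with $t\in R$ are linearly independent. The factor in parentheses vanishes only if $t=\pm1$, and this does not happen because $n$ is even. Hence every $\delta_t$ is zero, and $\Delta(\sigma^jc)=0$ for all $j$. This contradicts Lemma \ref{lem:zeros}. \qed

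\begin{remark}
For $q=2$ and $d=3$, we have $n=1$ and $R=\{-1,1\}$, so the last step gives no contradiction. This agrees with Example \ref{ex:rank1}.
\end{remark}

\section{Proof of the main results, I}\label{sec:I}

We now start the proof of Theorem \ref{thm:main}, and we no longer assume \eqref{eq:fermat}. In this section and the next, $n\ge2$ and $\cS$ is a spread of $H(2n,q^2)$. We suppose that a group $G$ with $Z\le G\le\Gamma(V)$ acts transitively on $\cS$. The goal of this section is the following reduction.

\begin{proposition}\label{prop:red}
The space $(V,h)$ can be identified with the field model in such a way that $G\le\Gamma_1$.
\end{proposition}

Put $\Phi=\Phi^*_{2df}(p)$. Then $\Phi>1$, since $2df\ge10$. Also $\Phi$ divides $N+1$, and hence it divides $|G|$. Let $M$ be the normal subgroup of $G$ generated by all Sylow $r$-subgroups of $G$, for all primes $r$ dividing $\Phi$. Then $\Phi$ divides $|M|$. Moreover $M\le\SU(V)$, because $\Phi$ is coprime to $2f(q^2-1)$.

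For a prime $r\mid\Phi$, the order of $q^2$ modulo $r$ is $d$. So an element of order $r$ is irreducible on $V$. By Schur's lemma, $E=\mathrm{End}_{\F_{q^2}M}(V)$ is a field of order $q^{2b}$ for some divisor $b$ of $d$. It is normalized by $G$. Since $M$ consists of isometries, the adjoint involution of $h$ preserves $E$. It is nontrivial on $\F_{q^2}$, so it induces $\lambda\mapsto\lambda^{q^b}$ on $E$. The rule
\[
h(\lambda x,y)=\Tr_{E/\F_{q^2}}\big(\lambda\,h'(x,y)\big)\qquad(\lambda\in E,\ x,y\in V)
\]
therefore defines a nondegenerate $M$-invariant Hermitian form $h'$ on the $E$-space $V$, whose dimension over $E$ is $k=d/b$.

Suppose first that $k=1$. We choose a vector $v$ with $h'(v,v)=1$ and use it to identify $V$ with $E=\F_{N^2}$. This gives the field model. As $G$ normalizes $E$, its elements have the form $x\mapsto ax^{p^i}$. Such a map is a semisimilarity only if $a^{N+1}\in\F_{q^2}\cap\F_N=\F_q$. Hence $G\le\Gamma_1$, as required.

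It remains to exclude $k\ge3$. If $M$ lay in an extension field subgroup $\GL_{k/c}(q^{2bc}).c$ with $c>1$, then it would lie in $\GL_{k/c}(q^{2bc})$, because it is generated by elements of order coprime to $c$. This contradicts the definition of $E$. So Theorem \ref{thm:BP} applies with $q_0=q^b$, and there are two cases.

\subsection{The classical case}

Suppose that $M$ contains $\SU(V,h')\cong\SU_k(q^b)$. Take a nonzero vector $e$ with $h'(e,e)=0$, and let $e^\perp$ be its orthogonal complement with respect to $h'$. Let $U$ be the element of $\cS$ containing $e$. Every element of $G$ that maps $e$ into $U$ stabilizes $U$.

We claim that $U\subseteq e^\perp$. Otherwise, take $u\in U$ with $h'(u,e)\ne0$. The transvections $x\mapsto x+\lambda h'(x,e)e$ with $\lambda+\lambda^{q^b}=0$ fix $e$, so $\lambda h'(u,e)e\in U$ for all such $\lambda$. These $\lambda$ span $E$ over $\F_{q^2}$, because $b$ is odd. Thus $Ee\subseteq U$. Then $h(u,Ee)=0$, which means that $h'(u,e)=0$. This contradiction proves the claim.

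Since $\dim U=n>d/3\ge b$, there is a vector $u\in U\setminus Ee$. For each $v\in e^\perp$, some unipotent element of $\SU(V,h')$ acts on $e^\perp$ as $x\mapsto x+h'(x,v)e$. As $v$ varies, $h'(u,v)$ takes every value in $E$. Hence $Ee\subseteq U$.

It follows that $U$ is invariant under the stabilizer of $Ee$ in $\SU(V,h')$. This stabilizer induces $\GU_{k-2}(q^b)$ on $e^\perp/Ee$. The latter group contains a Singer subgroup of order $q^{d-2b}+1$, which is irreducible over $\F_{q^2}$. Since $U\ne Ee$, we obtain $U=e^\perp$. This is impossible, because $\dim e^\perp=d-b>n$.

\subsection{The nearly simple cases}

Suppose that $K=M^{(\infty)}$ appears in Table \ref{tab:spor}. Then $q^b$ is prime, so $b=1$ and $k=d\ge5$. Thus $q=2$ and $(d,K)$ is one of
\[
(5,\PSL_2(11)),\qquad(9,\PSL_2(19)),\qquad(9,3^{\cdot}J_3).
\]
The group $K$ is normal in $G$ and absolutely irreducible, and its outer automorphism group has order at most $2$. The linear elements of $G$ form a subgroup of index at most $2$. Hence $|G:ZK|$ divides $4$. As $|\cS|=2^d+1$ is odd, $K$ is transitive on $\cS$. However, $\PSL_2(11)$ has no subgroup of index $33$, the order of $\PSL_2(19)$ is not divisible by $513$, and a proper subgroup of $J_3$ has index at least $6156$, cf.\ \cite{Atlas}. This completes the proof of Proposition \ref{prop:red}. \qed

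\section{Proof of the main results, II}\label{sec:II}

By Proposition \ref{prop:red}, we may work in the field model with $Z\le G\le\Gamma_1$. Let $\Sigma$ be the image of $G$ in the cyclic group $\Gal(\F_{N^2}/\F_p)$ of order $2df$. The kernel of the map $G\to\Sigma$ is $G\cap A$.

\begin{lemma}\label{lem:orbits}
Every orbit of $\Sigma$ on $\Pi$ has length divisible by $q+1$.
\end{lemma}
\begin{proof}
Let $\Omega$ be such an orbit. By Lemma \ref{lem:nu}, the set $\nu^{-1}(\Omega)$ is $G$-invariant and has $|\Omega|(N+1)/(q+1)$ points. By transitivity, it meets all $N+1$ elements of $\cS$ in the same number of points. So $|\Omega|/(q+1)$ is an integer.
\end{proof}

\begin{lemma}\label{lem:prime}
The integer $d$ is a power of a prime $\ell$. If $\ell^j$ is the largest power of $\ell$ dividing $f$, then $q+1=\ell^{j+1}$. Moreover $\sigma\in\Sigma$.
\end{lemma}
\begin{proof}
Let $\ell$ be any prime divisor of $d$, and let $\ell^j$ be the largest power of $\ell$ dividing $f$. Let $F$ be the subfield of $\F_{q^\ell}$ of degree $\ell^{j+1}$ over $\F_p$. Then $F_0=F\cap\F_q$ has degree $\ell^j$ over $\F_p$, and $x\mapsto x^q$ generates $\Gal(F/F_0)$. Take a nonzero $y\in F$ with trace $0$ to $F_0$. Then $y$ has trace $0$ from $\F_{q^\ell}$ to $\F_q$, so $y\in L$.

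Let $\Sigma_F$ be the restriction of $\Sigma$ to $F$. The length of the $\Sigma$-orbit of $\F_q\,y$ divides $|\Sigma_F|$, which in turn divides $\ell^{j+1}$. By Lemma \ref{lem:orbits}, this length is a multiple of $q+1$. Since $q+1>f\ge\ell^j$, we deduce that
\[
q+1=|\Sigma_F|=\ell^{j+1}.
\]
This holds for every prime divisor $\ell$ of $d$, so $d$ has only one prime divisor. Finally, $\Sigma$ maps onto the nontrivial $\ell$-group $\Gal(F/\F_p)$. It therefore contains the Sylow $\ell$-subgroup of the cyclic group $\Gal(\F_{N^2}/\F_p)$. In particular, it contains the element $\sigma$ of order $d$.
\end{proof}

\begin{lemma}\label{lem:dprime}
In the notation of Lemma \ref{lem:prime}, we have $d=\ell$.
\end{lemma}
\begin{proof}
Suppose that $\ell^2$ divides $d$. We shall find an element of $G$ that fixes a point of $\cP$ but stabilizes no generator.

As $\ell$ is odd and $q+1$ and $d$ are powers of $\ell$, the $\ell$-part of $N+1=q^d+1$ is $(q+1)d=\ell^{j+1}d$. The $\ell$-part of $|\Sigma|$ is at most $\ell^jd$, and $N+1$ divides $|G/Z|$. Hence $\ell$ divides $|(G\cap A)/Z|$. Since $A/Z\cong\mu_{N+1}/\mu_{q+1}$ is cyclic, $G$ contains a generator $t$ of $\mu_{\ell(q+1)}$. We have $t\in\F_{q^{2\ell}}$, because $\ell(q+1)$ divides $q^\ell+1$.

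By Lemma \ref{lem:prime} and the equality $A=Z\mu_{N+1}$, the group $G$ contains an isometry $g:x\mapsto a\sigma(x)$ with $a\in\mu_{N+1}$. Its power $g^d$ is multiplication by the norm of $a$ to $\F_{q^2}$, which lies in $Z\cap\mu_{N+1}=\langle t^\ell\rangle$. Put $\tau=\sigma^{d/\ell}$. Its fixed field $\F_{q^{2d/\ell}}$ contains $t$, since $\ell$ divides $d/\ell$. So $g^{d/\ell}$ commutes with $t$, and we can choose $i$ such that the isometry
\[
\gamma=t^ig^{d/\ell}\in G
\]
satisfies $\gamma^\ell=1$.

The map $\gamma$ is $\tau$-semilinear on $\F_{N^2}$. By Hilbert's Theorem 90, it fixes some $v\ne0$, and then $\gamma(vx)=v\,\tau(x)$ for all $x$. For each $\xi\in\mu_\ell$, the solutions of $\tau(x)=\xi x$ form a $1$-dimensional space over $\F_{q^{2d/\ell}}$. Hence $V$ is the direct sum of $\ell$ eigenspaces $V_\xi$ of $\gamma$, each of dimension $d/\ell$ over $\F_{q^2}$. For $x\in V_\xi$ and $y\in V_{\xi'}$, we have
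\[
h(x,y)=h(\gamma x,\gamma y)=\xi\,\xi'^{\,q}\,h(x,y)=(\xi/\xi')\,h(x,y),
\]
because $\ell$ divides $q+1$. So the eigenspaces are pairwise orthogonal, and each is nondegenerate.

Since $d/\ell\ge3$, the eigenspace $V_1$ contains a point of $\cP$. The element $U$ of $\cS$ through this point is $\gamma$-invariant, so it is the direct sum of the subspaces $U\cap V_\xi$. Each of them is totally isotropic in a nondegenerate space of odd dimension $d/\ell$. Therefore
\[
\dim U\le\ell\cdot\frac{d/\ell-1}{2}=\frac{d-\ell}{2}<n,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:prime} and \ref{lem:dprime}, $d\ge5$ is a prime and $q+1=d^{j+1}$, where $d^j$ divides $f$. In particular $p=2$. If $j\ge1$, then $q\ge2^{d^j}>d^{2j}\ge d^{j+1}$, which is impossible. So $d=q+1$, and \eqref{eq:fermat} holds. As $2^f+1$ is prime, $f$ is a power of $2$.

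The group $G_0=A\langle\sigma\rangle$ is normal in $\Gamma_1$, and its index $2f$ is a power of $2$. The odd number $N+1=|G_0/Z|$ divides $|G/Z|$, so it divides $|(G\cap G_0)/Z|$. Hence $G_0\le G$. The number of $G_0$-orbits on $\cS$ divides both $|G:G_0|$ and $|\cS|=N+1$, so it is $1$. This contradicts Theorem \ref{thm:fermat}.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have shown that the Hermitian polar spaces of rank at least two have no transitive spreads. Together with the work of Feng and Li \cite{FengLi}, this determines all transitive ovoids and spreads of these spaces. We end with three problems.
\begin{enumerate}
\item[(1)] Our result does not decide whether $H(2n,q^2)$ has a spread when $n\ge2$ and $(n,q)\ne(2,2)$. This remains open.
\item[(2)] Can a spread of $H(2n,q^2)$ with $n\ge2$ be invariant under the Singer subgroup $A/Z$? By Lemma \ref{lem:nu}, such a spread amounts to $q+1$ generators that are mapped injectively by $\nu$ and whose images partition $\Pi$. Theorem \ref{thm:fermat} covers only the case where $d=q+1$ is prime and $\sigma$ permutes these generators cyclically.
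\item[(3)] Which quadrics of odd order have a transitive spread? For an elliptic quadric, the orbits of the analogous Singer subgroup on points have the same size as a spread. So the counterpart of Lemma \ref{lem:orbits} gives no restriction, and another method will be needed.
\end{enumerate}

\end{document}
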